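\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\title{Approximation of stable matchings with ties\\ and substitutable preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill $\Box$\par\medskip}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
We determine how well a largest stable matching can be approximated in many-to-many markets with contracts, when preferences are substitutable, size monotone and contain ties.
We give a $\frac32$-approximation algorithm for markets in which every agent with ties deals only with agents whose acceptable sets form a matroid.
This ratio was previously known only for agents who rank single contracts subject to a matroid constraint.
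On all other markets the same algorithm has ratio $2$, and we prove that $2$ is the best possible ratio in general unless $P=NP$, even for gross substitutes valuations.
\end{abstract}

\section{Introduction}

We study the problem of finding a largest stable matching when agents choose sets of contracts and may be indifferent between different sets.
An instance consists of a set $U$ of doctors, a set $W$ of hospitals and a set $E$ of $m$ {\bf contracts}.
Each contract has two {\bf parties}, a doctor and a hospital, and the same two agents may share several contracts.
We write $E_v$ for the set of contracts of agent $v$, $X_v$ for $X\cap E_v$, and $I+e$, $I-e$ for $I\cup\{e\}$, $I\setminus\{e\}$.

For every $S\subseteq E_v$, agent $v$ has a nonempty family $\cC_v(S)$ of {\bf best} subsets of $S$.
If this family always has one member, then $v$ is {\bf strict}, and otherwise $v$ {\bf has ties}.
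A set $I\subseteq E_v$ is {\bf acceptable} for $v$ if $I\in\cC_v(I)$.
If $I$ is acceptable, $e\in E_v\setminus I$ and $I\notin\cC_v(I+e)$, then $v$ {\bf wants} $e$ at $I$.
A {\bf matching} is a set $M\subseteq E$ such that $M_v$ is acceptable for every agent $v$.
A contract $e\notin M$ {\bf blocks} $M$ if each party $v$ of $e$ wants it at $M_v$, and $M$ is {\bf stable} if no contract blocks it.

A {\bf tie-breaker} for $v$ is an assignment $p$ of real weights to $E_v$ under which different subsets have different total weights.
Let $C^p_v(S)$ be the heaviest member of $\cC_v(S)$.
We assume throughout that every function $C=C_v^p$ is {\bf substitutable} and {\bf size monotone}, that is, for all $S\subseteq T$,
\begin{center}
(Sub)\quad $C(T)\cap S\subseteq C(S)$, \qquad\qquad (Mon)\quad $|C(S)|\le |C(T)|$.
\end{center}
This is the class of preferences introduced by Bando, Imamura and Kawase \cite{BIK}.
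The assumption holds whenever $\cC_v(S)$ consists of the subsets of $S$ that maximize a {\bf gross substitutes} \cite{KC}, or equivalently M$^\natural$-concave, valuation $f:2^{E_v}\to\mathbb{R}\cup\{-\infty\}$ with $f(\emptyset)=0$; see \cite{FT,MY,BIK}.
An algorithm can test whether $I\in\cC_v(S)$ or, if there is a valuation, ask for $f(I)$. Either operation is called a {\bf query}.

We call an agent {\bf matroidal} if its acceptable sets are the independent sets of a matroid, and we assume that the input says which agents are matroidal.
An agent with a preference list and a capacity, or a matroid constraint, is matroidal.
So is an agent that always takes as many contracts as its quota allows, and so is an agent whose gross substitutes valuation is nondecreasing on the sets of finite value.
Such preferences need not come from any list.
For example, a hospital with two places may prefer a surgeon and a paediatrician to two doctors of the same specialty.
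On the other hand, suppose that a hospital takes $z$ and $z'$ whenever they are available, and takes $q$ only if it has nothing else.
It satisfies (Sub) and (Mon) but is not matroidal, since neither element of $\{z,z'\}$ can be added to $\{q\}$.

\medskip
\noindent{\bf Previous results}
If all agents are strict, then deferred acceptance \cite{GS} finds a stable matching and all stable matchings have the same size \cite{Alkan,Fleiner,HM}.
With ties the problem is $NP$-hard already for one-to-one matchings \cite{Manlove}.
For that case McDermid \cite{McDermid} obtained the ratio $\frac32$, and Paluch \cite{Paluch} and Kir\'aly \cite{Kir2} obtained it in linear time.
Under the Small Set Expansion Hypothesis no constant below $\frac32$ is possible \cite{DMM}.
Yokoi \cite{Yokoi} extended the ratio $\frac32$ to laminar constraints.
The closest result to ours is by Cs\'aji, Kir\'aly and Yokoi \cite{CKY}, who extended it to arbitrary matroid constraints; see \cite{CKY2} for further variants.
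In all these algorithms an agent compares single contracts.
Ties in preferences over sets have been studied with regard to efficiency and incentives \cite{EK,BIK,KS}.
For the size of the matching we know of no earlier guarantee better than $2$, which one gets from any fixed tie-breakers with positive weights.

\medskip
\noindent{\bf Our results}
Call a contract {\bf awkward} if one of its parties has ties and the other is not matroidal, and let $\beta(Y)$ be the number of awkward contracts in $Y$.
We give a polynomial-time algorithm that finds a stable matching $M$ such that
\[
|M|\ \ge\ \max\left\{\frac{2|Y|-\beta(Y)}{3},\ \frac{|Y|}{2}\right\}
\]
for every stable matching $Y$ (Theorem \ref{main}).
Hence its ratio is $\frac32$ if no contract is awkward.
This covers all markets of matroidal agents, with ties on both sides.
It also covers school choice in which students have strict lists and schools have arbitrary preferences from our class.

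We then show that in general the ratio $2$ cannot be improved, and neither can the coefficient of $\beta(Y)$.
A ratio $2-\varepsilon$ is $NP$-hard to achieve even if each doctor takes one contract and there is one strict hospital with a gross substitutes valuation (Theorem \ref{hard}).
It also requires exponentially many queries, with no complexity assumption (Theorem \ref{query}).
Thus, if we specify for each side whether it may have ties and whether it must be matroidal, we get a dichotomy.
When a side that may have ties faces a side that need not be matroidal, the best ratio is $2$.
In every other case $\frac32$ is achievable.

The algorithm is based on Paluch's idea \cite{Paluch} of removing dangerous paths by means of proposals that are easily displaced and proposals that are repeated with priority.
A second chance of this kind appears earlier in Kir\'aly \cite{Kir1}.
We encode these proposals by three copies of each contract, as Yokoi \cite{Yokoi} did, building on \cite{HMY}.
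What is new is the rule for choosing among the copies, and an analysis in which size monotonicity takes the place of alternating paths and of the basis exchange theorem of \cite{CKY}.

\section{Algorithm}

We first recall the one-to-one case.
If a maximal matching $M$ has fewer than $\frac23|Y|$ edges, then some edge of $M$ lies between two edges of $Y$ whose other ends are free in $M$.
If $Y$ is stable, this middle edge does not block $Y$, and the three edges form what Paluch calls a dangerous path.
Her algorithm destroys such paths in two ways.
A man who has an equally good free woman, his satellite, gives way to any other proposer.
A man who has been rejected everywhere proposes again, and this time he may win ties.

When agents choose sets there are no alternating paths to follow, so we count instead.
We will find at least $|Y|-|M|$ satellites on each side of the market and charge them to contracts of $M$.
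A contract charged by both of its parties would play the role of the middle edge of a dangerous path, and we will show that there is none.

Every contract with parties $u\in U$ and $w\in W$ gives rise to at most three {\bf offers}:
\begin{itemize}
\item a {\bf plain} offer, which is {\bf low} for both parties;
\item if $w$ is matroidal, an offer that is {\bf high} for $u$ and {\bf spare} for $w$;
\item if $u$ is matroidal, an offer that is high for $w$ and spare for $u$.
\end{itemize}
An agent uses the distinction between high and low offers only to break ties, and keeps a spare offer only if there is room left for it.
The second kind of offer is thus a proposal that gives way, and the third kind is a repeated proposal that wins ties.
Let $O$ be the set of all offers.

We now define how an agent $v$ chooses among offers.
Number its contracts $e_1,\dots,e_d$ arbitrarily.
For $H\subseteq E_v$ define the tie-breaker $p_H$ by
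\[
p_H(e_j)=2^{d+j}\ \text{ if } e_j\in H,\qquad p_H(e_j)=2^{j}\ \text{ if } e_j\notin H .
\]
For each $e\in E_v$ introduce two symbols $e^+$ and $e^-$, and for $X\subseteq E_v$ let $X^+$ and $X^-$ be the corresponding sets of symbols.
For any $H,L\subseteq E_v$ put
\[
D_v(H^+\cup L^-)=(I\cap H)^+\cup(I\setminus H)^-,\qquad\text{where } I=C_v^{p_H}(H\cup L).
\]
We identify the offer of $e$ that is low for $v$ with $e^-$, and the one that is high for $v$, if it exists, with $e^+$.
Given a set $S$ of its offers, $v$ first keeps those that $D_v$ selects from the high and low offers in $S$.
It then scans the spare offers in $S$ in the order $e_1,\dots,e_d$.
It keeps such an offer if its contract is not among the contracts kept so far and forms an acceptable set together with them.
The set of all kept offers is denoted $G_v(S)$.

\medskip
\noindent\fbox{
\begin{minipage}{0.95\textwidth}
\small
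Algorithm {\em Three Offers}

\medskip
$R:=\emptyset$ \quad (the rejected offers)

repeat

\hspace{1cm} every doctor $u$ applies $G_u$ to his offers in $O\setminus R$

\hspace{1cm} $P:=$ the set of offers kept by the doctors

\hspace{1cm} every hospital $w$ applies $G_w$ to its offers in $P$

\hspace{1cm} $K:=$ the set of offers kept by the hospitals

\hspace{1cm} $R:=R\cup(P\setminus K)$

until $K=P$

return the set $M$ of contracts that have an offer in $P$
\end{minipage}
}
\medskip

Here is a small example.
Hospital $w$ has two places and values a set by its size plus the number of specialties in it.
Surgeons $u_1,u_2$ and a paediatrician $u_3$ have contracts $e_1,e_2,e_3$ with $w$.
Doctor $u_1$ also has an equally good contract $e_4$ with a hospital $w'$, which has no other contract.
Each doctor takes one contract, and all single contracts are preferred to nothing.
The matching $\{e_1,e_3\}$ is stable, but it is not the largest one.

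Suppose that $u_1$ gives $e_1$ a larger weight than $e_4$.
In the first round all three doctors send $w$ offers that are spare for it, and $w$ rejects that of $e_3$.
Then $u_3$ sends his plain offer, which displaces the offer of $e_2$.
Next $u_2$ sends his plain offer, which displaces the offer of $e_1$.
Now $u_1$ still has a high offer of $e_4$ but no high offer of $e_1$, so he turns to $w'$.
The output is $\{e_2,e_3,e_4\}$.

We turn to the analysis, starting with two standard facts.

\begin{fact}\label{cons}
A function $C$ with $C(S)\subseteq S$ satisfies (Sub) and (Mon) if and only if $C(S+e)\subseteq C(S)+e$ and $|C(S+e)|\ge|C(S)|$ for all $S$ and $e\notin S$.
In that case $C(T)\subseteq S\subseteq T$ implies $C(S)=C(T)$.
\end{fact}

\begin{proof}
The first claim follows by adding the elements of $T\setminus S$ one at a time.
For the second, (Sub) gives $C(T)\subseteq C(S)$ and (Mon) gives $|C(S)|\le|C(T)|$.
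\end{proof}

\begin{fact}\label{acc}
Every set $C_v^p(S)$ is acceptable, and so is every subset of an acceptable set.
Let $I$ be acceptable, let $p$ be positive on $I$, and let $e\in E_v\setminus I$. Then:
\begin{enumerate}
\item[(a)] $C_v^p(I)=I$, and $|C_v^p(S)|\ge|I|$ for all $S\supseteq I$;
\item[(b)] if $e\notin C_v^p(I+e)$, then $v$ does not want $e$ at $I$;
\item[(c)] if $e\in C_v^p(I+e)$ and $p(e)<0$, then $v$ wants $e$ at $I$.
\end{enumerate}
\end{fact}

\begin{proof}
By Fact \ref{cons}, $C_v^p(C_v^p(S))=C_v^p(S)$, so $C_v^p(S)$ is acceptable.
In (a), $I$ belongs to $\cC_v(I)$ and is its own heaviest subset, and the inequality follows from (Mon).
By (a) and (Sub), $C_v^p(J)=J$ for all $J\subseteq I$, so these sets are acceptable.
In (b), Fact \ref{cons} gives $C_v^p(I+e)=C_v^p(I)=I$.
In (c), $I$ is the heaviest subset of $I+e$ and yet is not chosen, so $I\notin\cC_v(I+e)$.
\end{proof}

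\begin{lemma}\label{D}
The function $D_v$ satisfies (Sub) and (Mon).
\end{lemma}

\begin{proof}
We check the criterion of Fact \ref{cons}.
Add one new symbol, of a contract $e$, to $H^+\cup L^-$.
Let $p$ and $p'$ be the tie-breakers used before and after the addition.
They differ at most on $e$.
Put $T=H\cup L$ and $I=C_v^p(T)$.

If $e\notin T$, then $I=C_v^{p'}(T)$, and the criterion follows from (Sub) and (Mon) for $C_v^{p'}$.
If $e\in H$, then the new symbol is $e^-$ and the choice does not change.
In the remaining case $e\in L\setminus H$, the new symbol is $e^+$, and the weight of $e$ increases.
If $e\in I$, then $I$ is still the heaviest member of $\cC_v(T)$, so the only change is that $e^+$ replaces $e^-$.
If $e\notin I$, then by Fact \ref{cons}
\[
I=C_v^p(T-e)=C_v^{p'}(T-e).
\]
Hence $C_v^{p'}(T)$ is contained in $I+e$ and has at least $|I|$ elements.
\end{proof}

\begin{lemma}\label{G}
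The function $G_v$ satisfies (Sub) and (Mon).
The set $G_v(S)$ contains at most one offer of each contract, and its contracts form an acceptable set.
If every contract of an acceptable set $I$ has an offer in $S$, then $|G_v(S)|\ge|I|$.
\end{lemma}

\begin{proof}
If $v$ is not matroidal, then it has no spare offers, and all the claims follow from Lemma \ref{D} and Fact \ref{acc}.

Let $v$ be matroidal.
The weights $p_H$ are positive, so by Fact \ref{acc} the contracts selected by $D_v$ form a basis of the set of contracts that have a high or low offer in $S$.
The scan extends it to a basis of the set of all contracts that have an offer in $S$.
This proves everything except (Sub).
For high and low offers, (Sub) is given by Lemma \ref{D}.
A spare offer is kept exactly when its contract is not spanned by the contracts that have a high, low or earlier spare offer in $S$.
This condition remains true when other offers are removed from $S$.
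\end{proof}

From now on $R$ and $P$ denote the final values of these variables, unless stated otherwise.
For a doctor $u$ let $S_u$ be the set of his offers in $O\setminus R$, and for a hospital $w$ let $S_w$ be the set of its offers in $R\cup P$.
Every offer lies in $S_v$ for at least one of its parties $v$.

\begin{lemma}\label{stable}
For every agent $v$, $G_v(S_v)$ is the set of offers of $v$ in $P$.
The set $M$ is a stable matching.
\end{lemma}

\begin{proof}
Every round except the last enlarges $R$, so the algorithm stops.
For doctors the first claim holds by the definition of $P$.
For hospitals we use the usual argument for deferred acceptance \cite{Fleiner,HM}.
Let $G_W$ denote the union of the choices of all hospitals. It satisfies (Sub) and (Mon).
We show that $G_W(R\cup K)=K$ after every round.

This is true at the start, with $R=K=\emptyset$.
Suppose that it holds for the current values $R,K$, and let $R',P',K'$ be the values after the next round.
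By (Sub) for the doctors, $K\subseteq P'$.
Since $R\cap K=\emptyset$, (Sub) for $G_W$ shows that no offer of $R$ lies in $G_W(R\cup P')$.
By Fact \ref{cons}, $G_W(R\cup P')=G_W(P')=K'$.
As $R'\cup K'=R\cup P'$, the induction is complete. At the end $K=P$, which proves the first claim.

By Lemma \ref{G}, $M$ is a matching and each of its contracts has exactly one offer in $P$.
Let $e\notin M$, and let $v$ be a party of $e$ such that $S_v$ contains the plain offer of $e$.
Let $T$ be the set of contracts with a high or low offer in $S_v$, and let $p$ be the tie-breaker that $D_v$ uses on these offers.
Then $e\in T$ and $J=C_v^p(T)\subseteq M_v$.
Fact \ref{cons} gives $C_v^p(J+e)=J$, so by (Sub) we have $e\notin C_v^p(M_v+e)$.
By Fact \ref{acc}(b), $v$ does not want $e$ at $M_v$.
\end{proof}

Fix any stable matching $Y$.
Let $y\in Y\setminus M$ be a contract with parties $v$ and $v'$, where $v$ may be on either side.
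The {\bf top} offer of $y$ for $v$ is the one that is high for $v$, if $v'$ is matroidal, and the plain offer otherwise.
We call $y$ a {\bf satellite} of $v$ if this offer is not in $S_{v'}$. It then lies in $S_v$.
The satellite is {\bf proper} if $v$ is strict or $v'$ is matroidal.

\begin{lemma}\label{many}
The doctors have at least $|Y|-|M|$ satellites in total, and so do the hospitals.
\end{lemma}

\begin{proof}
For a hospital $w$, consider the contracts of $Y_w$ that are not satellites of their doctors.
They form an acceptable set for $w$.
Each of them has an offer in $S_w$: its offer in $P$ if it belongs to $M$, and its top offer for the doctor otherwise.
By Lemmas \ref{G} and \ref{stable} there are at most $|G_w(S_w)|=|M_w|$ of them.
Summing over $w$ proves the first claim, and the second is symmetric.
\end{proof}

For an agent $v$, let $H_v$ and $L_v$ be the sets of contracts of $M_v$ whose offer in $P$ is high and low for $v$, respectively.
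Let $L_v^*$ be the set of contracts in $L_v\setminus Y$ that $v$ wants at $Y_v$.

\begin{lemma}\label{charge}
Agent $v$ has at most $|H_v|+|L_v^*|$ proper satellites.
\end{lemma}

\begin{proof}
Let $N\subseteq Y_v$ be the set of these satellites, and write $H=H_v$, $L=L_v$.
By Lemma \ref{stable}, $D_v$ selects $H^+\cup L^-$ from the high and low offers in $S_v$.
We claim that
\begin{equation}\label{rej}
D_v(H^+\cup L^-\cup N^+)=H^+\cup L^- .
\end{equation}
If $v$ has ties, then the top offers of the contracts in $N$ are high, so $N^+\subseteq S_v$ and (\ref{rej}) follows from Fact \ref{cons} for $D_v$.
If $v$ is strict, then its choice of contracts does not depend on the weights.
It chooses $H\cup L$ from a set of contracts that contains $H\cup L\cup N$, and (\ref{rej}) again follows from Fact \ref{cons}.

Put $T=H\cup L\cup Y_v$ and $p=p_{H\cup Y_v}$.
By (\ref{rej}) and (Sub), the set $D_v((H\cup Y_v)^+\cup L^-)$ is disjoint from $N^+$.
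In other words, $C_v^p(T)\cap N=\emptyset$.

Let $p'$ be obtained from $p$ by changing the signs of all weights outside $H\cup Y_v$, and let $I=C_v^{p'}(T)$.
The absolute values of the weights are distinct powers of two, so $p'$ is a tie-breaker.
With $d=|E_v|$, the weights on $H\cup Y_v$ are multiples of $2^{d+1}$, while the absolute values of the other weights add up to less than $2^{d+1}$.
Therefore both $I$ and $C_v^p(T)$ maximize, over $\cC_v(T)$, the weight of the part that lies in $H\cup Y_v$.
So they have the same intersection with $H\cup Y_v$, and in particular $I\cap N=\emptyset$.

Since $p'$ is positive on the acceptable set $Y_v$, Fact \ref{acc}(a) gives $|I|\ge|Y_v|$. Hence
\[
|I\setminus Y_v|\ \ge\ |Y_v\setminus I|\ \ge\ |N| .
\]
Finally, let $x\in I\setminus Y_v$ and $x\notin H$.
Then $x\in L\setminus Y$ and $p'(x)<0$, and by (Sub) we have $x\in C_v^{p'}(Y_v+x)$.
Fact \ref{acc}(c) shows that $x\in L_v^*$.
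Thus $I\setminus Y_v\subseteq H\cup L_v^*$.
\end{proof}

\begin{theorem}\label{main}
Algorithm Three Offers computes a stable matching $M$ such that $3|M|\ge 2|Y|-\beta(Y)$ and $2|M|\ge|Y|$ for every stable matching $Y$.
In particular, it is a $\frac32$-approximation algorithm if no contract is awkward.
It runs in polynomial time and makes $O(m\Delta^2)$ queries, where $\Delta=\max_v|E_v|$.
\end{theorem}

\begin{proof}
We first show that no contract $x\in M$ belongs to $H_v\cup L_v^*$ for both of its parties $v$.
If the offer of $x$ in $P$ is high for one party, then it is spare for the other.
If it is plain, then $x$ lies in neither set $H_v$, and it cannot lie in both sets $L_v^*$, because it would then block $Y$.
By Lemma \ref{charge}, all agents together have at most $|M|$ proper satellites.

A satellite $y$ of $v$ that is not proper is an awkward contract of $Y$, and its plain offer is not in $S_{v'}$.
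The plain offer lies in $S_v$ or in $S_{v'}$, so this cannot happen for both parties of $y$.
Hence all agents together have at most $\beta(Y)$ satellites that are not proper.
Lemma \ref{many} now gives
\[
2(|Y|-|M|)\le|M|+\beta(Y),
\]
which is the first inequality.
By Lemmas \ref{G} and \ref{stable}, at most $|M_v|$ contracts of $Y_v$ have their plain offer in $S_v$.
Summing over all agents gives $|Y|\le2|M|$.

It remains to bound the running time.
There are at most $3m+1$ rounds.
To compute $C_v^p(S)$ we insert the contracts of $S$ one at a time.
If $I$ is the current choice and $e$ is inserted, then by Fact \ref{cons} the new choice is $C_v^p(I+e)$, and it is one of the sets $I$, $I+e$, $I+e-x$ with $x\in I$.
We take the heaviest of those candidates that lie in $\cC_v(I+e)$.
If $v$ has a valuation, these are the candidates of largest value.
One such step with positive weights also decides whether an acceptable set remains acceptable after a contract is added.
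So one evaluation of $G_v$ takes $O(|E_v|^2)$ queries.
An offer stays in $P$ until it is rejected, and so it enters and leaves $P$ at most once.
The argument of $G_v$ therefore changes $O(|E_v|)$ times, and the total number of queries is $O(\sum_v|E_v|^3)=O(m\Delta^2)$.
\end{proof}

\section{Lower bounds for gross substitutes}

Spare offers cannot be used for an agent that is not matroidal.
The hospital from the introduction, given a low offer of $q$ and spare offers of $z$ and $z'$, would keep one offer instead of the two that it keeps without $q$.
We now show that no other rule can repair this.
The markets below have many dangerous paths, but it is hard to find a way to remove a noticeable fraction of them.

A {\bf staffing market} has one hospital with $n$ {\bf posts}, $n$ doctors called {\bf residents} and $n$ doctors called {\bf locums}.
Each resident has several contracts, and each of them {\bf qualifies} for some set of posts.
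Let $Z$ be the set of all contracts of the residents.
The $j$-th locum has one contract $q_j$, which qualifies for every post. Let $Q=\{q_1,\dots,q_n\}$.
For every doctor, the best subsets of a nonempty set are its singletons.
So all doctors are matroidal, and a resident is indifferent between his contracts.
A {\bf selection} is a subset of $Z$ with exactly one contract of each resident.

For $S\subseteq Z\cup Q$ let $\rho(S)$ be the size of a largest matching between $S$ and the posts in the bipartite graph of qualifications.
The hospital maximizes
\[
f(S)=2\rho(S)+|S\cap Z|-\sum_{q_j\in S}\frac{j}{n}.
\]
This is a multiple of the rank function of a transversal matroid plus an additive function, and hence a gross substitutes valuation.
It can be evaluated in polynomial time.

\begin{lemma}\label{staff}
In a staffing market the hospital is strict and satisfies (Sub) and (Mon).
Every stable matching $M$ contains a selection $X=M\cap Z$ and has size $2n-\rho(X)$.
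Every selection extends to a stable matching.
\end{lemma}

\begin{proof}
We have $\rho(S)=\min\{n,\ \rho(S\cap Z)+|S\cap Q|\}$.
Adding a contract of $Z$ always increases $f$.
Adding a contract of $Q$ increases $f$ if it increases $\rho$, and decreases $f$ otherwise.
So the unique best subset of $S$ consists of $S\cap Z$ and the first
\[
\min\{|S\cap Q|,\ n-\rho(S\cap Z)\}
\]
contracts of $S\cap Q$.
Now (Sub) holds because $\rho$ is nondecreasing, and (Mon) holds because $|S\cap Z|-\rho(S\cap Z)$ is nondecreasing.

A doctor wants a contract exactly when he has none, and the hospital wants every contract of $Z$ that it does not hold.
Hence $X=M\cap Z$ is a selection whenever $M$ is stable.
Since $M$ is acceptable for the hospital, $|M\cap Q|\le n-\rho(X)$.
If the inequality were strict, the contract of an unemployed locum would block $M$.
Conversely, for any selection $X$, the set $X\cup\{q_j: j\le n-\rho(X)\}$ is a matching, and no contract blocks it.
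\end{proof}

Thus we have to choose a selection that can fill as few posts as possible.
We show that this is hard by a reduction from Label Cover, with a product gadget in the style of Feige's reduction for Set Cover \cite{Feige}.
An instance of Label Cover consists of a bipartite graph with sides $A$ and $B$, label sets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_{ab}:\Sigma_A\to\Sigma_B$ for every edge $(a,b)$.
A labeling $\lambda$ satisfies the edge $(a,b)$ if $\pi_{ab}(\lambda(a))=\lambda(b)$.
We use the following consequence of the PCP theorem and parallel repetition.

\begin{fact}[\cite{ALMSS,Raz,Feige}]\label{LC}
For every $\delta>0$ there are label sets $\Sigma_A,\Sigma_B$ for which it is $NP$-hard to distinguish the instances in which some labeling satisfies all edges from those in which every labeling satisfies at most a $\delta$ fraction of the edges.
This holds for graphs in which all vertices on the same side have the same degree.
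\end{fact}

\begin{theorem}\label{hard}
For every integer $k\ge2$ it is $NP$-hard to distinguish staffing markets that have a stable matching of size at least $(2-\frac1k)n$ from those in which every stable matching has size at most $(1+\frac2k)n$.
Consequently, unless $P=NP$, there is no polynomial-time $(2-\varepsilon)$-approximation algorithm for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $r=k^2$ and take an instance from Fact \ref{LC} with $\delta=k^{-5}$.
A {\bf test} is a sequence $t=(b;a_1,\dots,a_r)$, where $b\in B$ and $a_1,\dots,a_r$ are neighbours of $b$, not necessarily distinct.
The posts are the pairs $(t,\omega)$ of a test $t$ and a function $\omega:\Sigma_B\to\{1,\dots,k\}$.
Let $n$ be their number.
By regularity the number of tests is a multiple of the number of edges, and hence of $|A|$.

For each $a\in A$ we create $n/|A|$ residents, each with one contract for every label $\sigma\in\Sigma_A$.
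Such a contract qualifies for the post $((b;a_1,\dots,a_r),\omega)$ if $a\in\{a_1,\dots,a_r\}$ and $\omega(\pi_{ab}(\sigma))=1$.
For fixed $k$ the construction takes polynomial time.

Suppose that a labeling $\lambda$ satisfies all edges.
Let $X$ be the selection in which every resident of $a$ takes the label $\lambda(a)$.
A contract of $X$ can qualify for $((b;a_1,\dots,a_r),\omega)$ only if $\omega(\lambda(b))=1$.
Hence $\rho(X)\le n/k$, and Lemma \ref{staff} gives a stable matching of size at least $(2-\frac1k)n$.

Now suppose that every labeling satisfies at most a $\delta$ fraction of the edges.
Let $X$ be any selection, let $J\subseteq X$, and let $\Gamma(J)$ be the set of posts for which some contract of $J$ qualifies.
We will prove that
\begin{equation}\label{hall}
|\Gamma(J)|\ge|J|-\frac{2n}{k}.
\end{equation}
By the deficiency form of Hall's theorem this gives $\rho(X)\ge n-2n/k$, and Lemma \ref{staff} then completes the proof.

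Let $A'$ be the set of vertices that have a resident with a contract in $J$.
Then $|A'|/|A|\ge|J|/n$.
For $a\in A'$ let $\lambda(a)$ be the label of one such contract, and label the other vertices of $A$ arbitrarily.
For a test $t=(b;a_1,\dots,a_r)$ put $s_i=\pi_{a_ib}(\lambda(a_i))$, and let $h(t)$ be the number of indices $i$ with $a_i\in A'$.
We say that $t$ {\bf clashes} if $s_i=s_j$ for some $i\ne j$.

Choose $t$ uniformly at random.
By regularity each $a_i$ is uniform in $A$, so the expected value of $h(t)/r$ is $|A'|/|A|$.
For $i\neq j$ we have $\Pr[s_i=s_j]\le\delta$.
Indeed, give each $b\in B$ the label $\pi_{ab}(\lambda(a))$ for a random neighbour $a$.
The expected fraction of edges satisfied by this labeling is exactly $\Pr[s_i=s_j]$.
So $t$ clashes with probability at most $r^2\delta=1/k$.

If $t$ does not clash, then the labels $s_i$ with $a_i\in A'$ are $h=h(t)$ different elements of $\Sigma_B$.
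The post $(t,\omega)$ lies in $\Gamma(J)$ whenever $\omega$ equals $1$ on one of them.
The fraction of such functions $\omega$ is
\[
1-\Big(1-\frac1k\Big)^h\ \ge\ \frac hr\left(1-\Big(1-\frac1k\Big)^r\right)\ \ge\ \frac hr-\frac1k .
\]
Here we used that the left side is concave in $h$ and that $(1-\frac1k)^r\le e^{-k}\le\frac1k$.
If $t$ clashes, we use the trivial lower bound $h(t)/r-1$ instead.
Averaging over $t$ gives $|\Gamma(J)|/n\ge|A'|/|A|-\frac2k$, which implies (\ref{hall}).
\end{proof}

In a staffing market every matching $Y$ has $\beta(Y)\le n$.
Suppose that a polynomial-time algorithm guaranteed $3|M|\ge2|Y|-c\,\beta(Y)$ for a constant $c\in[0,1)$.
In the first case of Theorem \ref{hard} it would return a matching of size at least $\frac13(4-c-\frac2k)n$, which exceeds $(1+\frac2k)n$ for large $k$.
So the coefficient of $\beta(Y)$ in Theorem \ref{main} is optimal unless $P=NP$.

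When the hospital is known only through queries, the lower bound needs no assumption.
The proof hides a random set of small rank, as in the lower bounds of Svitkina and Fleischer \cite{SF} for submodular minimization.

\begin{theorem}\label{query}
Let $k\ge2$ and let $n$ be a multiple of $k$.
Consider a possibly randomized algorithm that makes at most $\ell$ queries.
There is a staffing market with $m=(12k+1)n$ contracts that has a stable matching of size $(2-\frac1k)n$, but on which the algorithm finds a stable matching of size greater than $n$ with probability at most $(\ell+1)2^{-n/k}$.
\end{theorem}

\begin{proof}
Give every resident $12k$ contracts.
In the base market all contracts qualify for all posts, so $\rho_0(S)=\min\{n,|S|\}$.
Choose a selection $X^*$ uniformly at random.
In the hidden market the contracts of $X^*$ qualify only for the first $n/k$ posts, and the other contracts qualify for all posts. There
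\[
\rho(S)=\min\big\{n,\ |S\setminus X^*|+\min\{|S\cap X^*|,\ n/k\}\big\}.
\]
By Lemma \ref{staff}, $X^*$ extends to a stable matching of size $(2-\frac1k)n$.

Say that $S$ {\bf reveals} $X^*$ if $\rho(S)\ne\rho_0(S)$.
This requires $|S\cap X^*|>n/k$ and $|S\setminus X^*|<n$, and hence $|S|<2n$.
For a fixed $S$ of such size, $|S\cap X^*|$ is a sum of independent indicator variables, one for each resident, with mean $\mu\le n/(6k)$.
With $s=n/k$, the probability that $S$ reveals $X^*$ is therefore at most
\[
\frac{\mu^s}{s!}\le\Big(\frac{e\mu}{s}\Big)^s\le\Big(\frac e6\Big)^s\le2^{-s}.
\]

The answer to a query about the hospital and a set $S$ depends on the market only through $\rho(S\cap Z)$, and the doctors are the same in both markets.
Fix the random choices of the algorithm and run it on the base market, stopping it if it exceeds $\ell$ queries.
Consider the intersections with $Z$ of the queried sets and of the output.
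With probability at least $1-(\ell+1)2^{-n/k}$ none of them reveals $X^*$.
In that event the algorithm has the same run on the hidden market, and by Lemma \ref{staff} its output either is not stable there or has size $n$.
Averaging over the random choices of the algorithm shows that some fixed $X^*$ has the stated property.
\end{proof}

Two finer questions are not settled here.
First, our lower bounds use several contracts between a resident and the hospital, and we do not know the best ratio when each pair of agents shares at most one contract.
Second, the optimality of $\frac32$ for markets without awkward contracts rests on \cite{DMM}, which uses ties on both sides.
For ties on one side the ratio $1+1/e$ is achievable in the one-to-one case \cite{LP}, and we do not claim that $\frac32$ is optimal there.

\end{document}
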